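\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\title{Semialgebraic Splines by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DiPasquale, Sottile, and Sun found the dimension, in large degree, of the space of splines around a vertex whose curved edges have distinct tangents and no other common zero.
Their main theorem states that the powers of the edge forms and the powers of their tangents generate ideals with the same Hilbert polynomial.
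We give a short proof that uses only linear algebra, the Nullstellensatz, and the bound on the number of roots of a polynomial in one variable.
The proof also yields a monomial basis for both quotients, and it applies to mixed smoothness.
\end{abstract}

\maketitle

\section{Introduction}

Cut a planar domain into cells along arcs of algebraic curves.
A \emph{semialgebraic spline} is a function on the domain that agrees with a polynomial on each cell.
Those of class $C^r$ and degree at most $d$ form a vector space, and one would like to know its dimension.
When there is one interior vertex, this amounts to finding the Hilbert function of the ideal $J$ generated by the $(r{+}1)$st powers of the forms that define the edges.

Schumaker~\cite{Schum79} solved this problem for straight edges, and Schenck and Stillman~\cite{ShSt} later found the minimal free resolution of $J$ in that case.
The study of curved edges goes back to Wang~\cite{Wang} and Stiller~\cite{Stiller}.
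DiPasquale, Sottile, and Sun~\cite[Thm.~4.1]{DSS} proved that if the curves have distinct tangents at the vertex and no other common zero, then replacing each curve by its tangent line does not change the Hilbert polynomial of $J$.
Complexes with several such vertices were then treated in~\cite{DS}.
The proof in~\cite{DSS}, which is the only one we know of, has two cases.
For small $r$, it identifies the saturation of $J$ by inverting a matrix over a local ring.
For large $r$, it passes to a toric degeneration and controls the cancellation of initial forms using the Hilbert--Burch theorem, regularity, and the resolution of Schenck and Stillman.

We prove the same theorem by two counts, each valid for all $r$.
Counting the generators of $J$ up to a suitable order at the vertex bounds the Hilbert polynomial from below.
Counting the roots of one univariate polynomial bounds it from above.
The two bounds coincide and do not depend on the curves, so the theorem follows.
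The argument needs no syzygies, resolutions, saturations, or degenerations, and it does not assume the result for straight edges.

Each count has a precedent.
The first is a parameter count like the one behind Schumaker's lower bound~\cite{Schum79}.
The second adapts the classical duality between powers of binary linear forms and multiple points on a line, known as apolarity or Macaulay's inverse systems~\cite{EI}.
Geramita and Schenck~\cite{GeSch} applied that duality to splines with straight edges; see~\cite[Prop.~2.1]{WD} for a recent account.
The idea of comparing $J$ with the tangents through lowest-order terms is from~\cite{DSS}.
What we add is that the two counts already meet for curved edges, so cancellation among those terms never has to be analyzed.

Section~\ref{S:modules} reduces the spline problem to the ideal $J$.
Section~\ref{S:tangents} contains the whole proof of the theorem, followed by two extensions.
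For completeness, Section~\ref{S:pencil} deduces the other dimension formula of~\cite{DSS}, for curves in a pencil, and Section~\ref{S:examples} has examples.
We do not revisit the bounds in~\cite[\S~5]{DSS} on the degree at which the Hilbert function becomes a polynomial.

\section{Spline Modules}\label{S:modules}

Put $R:=\R[x,y]$ and $S:=\R[x,y,z]$.
A subscript $k$ denotes the homogeneous component of degree $k$, and $R_{\le d}:=R_0\oplus\dotsb\oplus R_d$.
Fix an integer $r\ge 0$.

Let $\Delta$ be a subdivision of a closed topological disc in $\R^2$ by $N$ arcs $\tau_1,\dotsc,\tau_N$, which join the origin $\upsilon=[0:0:1]$ to the boundary and are otherwise disjoint.
Number the faces cyclically so that $\tau_i$ separates $\sigma_{i-1}$ from $\sigma_i$, where $\sigma_0=\sigma_N$.
Suppose that $\tau_i$ lies on the curve defined by an irreducible polynomial $g_i\in R$ of degree $n_i$, with homogenization $G_i\in S$.

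Wang's criterion~\cite{Wang} says that polynomials $f_i$ on the faces $\sigma_i$ join to form a $C^r$ function exactly when $g_i^{r+1}$ divides $f_i-f_{i-1}$ for every $i$.
We homogenize, following Billera and Rose~\cite{BiRo}.
The splines of degree at most $d$ then become the component $C^r_d(\Delta)$ of the graded \emph{spline module}
\[
  C^r(\Delta)\ :=\ \{(F_1,\dotsc,F_N)\in S^N \mid G_i^{r+1}\text{ divides }F_i-F_{i-1}\text{ for all }i\}\,,
\]
where $F_0=F_N$.
Set $J:=\langle G_1^{r+1},\dotsc,G_N^{r+1}\rangle\subset S$.
The following reduction is standard; see~\cite[Cor.~3.2]{Stiller} and~\cite[\S~2]{DSS}.

\begin{proposition}\label{P:reduction}
The module $C^r(\Delta)$ is the direct sum of $S$ and the module of syzygies on $G_1^{r+1},\dotsc,G_N^{r+1}$.
For every $d$,
\[
  \dim C^r_d(\Delta)\ =\ \sum_{i=1}^N\dim S_{d-(r+1)n_i}\ +\ \dim(S/J)_d\,.
\]
\end{proposition}

\begin{proof}
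A spline is determined by $F_N$ and the quotients $H_i:=(F_i-F_{i-1})/G_i^{r+1}$.
The only constraint on these is $\sum_i H_iG_i^{r+1}=0$.
The map $(H_i)\mapsto\sum_i H_iG_i^{r+1}$ sends $\bigoplus_i S_{d-(r+1)n_i}$ onto $J_d$, so
$\dim C^r_d(\Delta)=\dim S_d+\sum_i\dim S_{d-(r+1)n_i}-\dim J_d$.
\end{proof}

\section{Semialgebraic splines with distinct tangents}\label{S:tangents}

Let $G_1,\dotsc,G_N\in S$ be any forms vanishing at $\upsilon$, of degrees $n_1,\dotsc,n_N$, with $N\ge2$.
Write
\[
  g_i\ :=\ G_i(x,y,1)\ =\ L_i\ +\ (\text{terms of degree at least }2)\,,
\]
where $L_i\in R_1$.
The curves are smooth at $\upsilon$ with distinct tangents when the $L_i$ are nonzero and pairwise nonproportional.
Consider the ideals
\[
  J\ :=\ \langle G_1^{r+1},\dotsc,G_N^{r+1}\rangle
  \qquad\text{and}\qquad
  I\ :=\ \langle L_1^{r+1},\dotsc,L_N^{r+1}\rangle
\]
of $S$, and put
\[
  a\ :=\ \Bigl\lfloor\frac{r+1}{N-1}\Bigr\rfloor
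  \qquad\text{and}\qquad
  \mu\ :=\ \binom{r+a+2}{2}-N\binom{a+1}{2}\,.
\]

\begin{theorem}[{\cite[Thm.~4.1]{DSS}}]\label{T:main}
Suppose that the curves $G_1,\dotsc,G_N$ are smooth at $\upsilon$ with distinct tangents, and that $\upsilon$ is their only common zero in $\P^2(\C)$.
Then $S/J$ and $S/I$ have the same Hilbert polynomial and degree, namely the constant $\mu$.
\end{theorem}

Proposition~\ref{P:reduction} turns this into a formula for splines.

\begin{corollary}[{\cite[Cor.~4.2]{DSS}}]\label{C:main}
If the edge forms of $\Delta$ satisfy the hypotheses of Theorem~\ref{T:main}, then for $d\gg0$,
\[
  \dim C^r_d(\Delta)\ =\ \sum_{i=1}^N\tbinom{d-(r+1)n_i+2}{2}\ +\ \tbinom{r+a+2}{2}-N\tbinom{a+1}{2}\,.
\]
\end{corollary}

In~\cite{DSS}, $a$ and $\mu$ are written with $\min\{N,r+2\}$ in place of $N$.
This makes no difference, since for $N>r+2$ both versions give $\mu=\binom{r+2}{2}$.

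We bound $\dim(S/J)_d$ from below in Subsection~\ref{SS:lower} and from above in Subsection~\ref{SS:upper}.
Throughout, $d\ge r+a$.
Setting $z=1$ identifies $S_d$ with $R_{\le d}$, and $J_d$ with
\[
  V\ :=\ \Bigl\{\,\sum_i h_i\,g_i^{r+1}\ \Big|\ h_i\in R,\ \deg h_i\le d-(r{+}1)n_i\Bigr\}\,.
\]
Thus $(S/J)_d\simeq R_{\le d}/V$.

\subsection{Counting generators}\label{SS:lower}

The lower bound uses only that the curves pass through $\upsilon$.

\begin{lemma}\label{L:lower}
We have $\dim R_{\le d}/V\ge\mu$.
\end{lemma}

\begin{proof}
Let $\pi\colon R_{\le d}\to R_{\le r+a}$ be the surjection that discards all terms of degree above $r+a$.
Since $g_i^{r+1}$ has no terms of degree below $r+1$, the polynomial $\pi(h_ig_i^{r+1})$ depends only on the terms of $h_i$ of degree below $a$.
There are $\binom{a+1}{2}$ monomials of degree below $a$, so $\dim\pi(V)\le N\binom{a+1}{2}$.
Hence
\[
  \dim R_{\le d}/V\ \ge\ \dim R_{\le r+a}/\pi(V)\ \ge\ \tbinom{r+a+2}{2}-N\tbinom{a+1}{2}\,.\qedhere
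\]
\end{proof}

\subsection{Counting roots}\label{SS:upper}

Now assume the hypotheses of Theorem~\ref{T:main}.
After a linear change of $x,y$ and a rescaling of each $G_i$, we have $L_i=x+c_iy$ for distinct numbers $c_1,\dotsc,c_N$.
Define
\[
  B\ :=\ \{\,x^{k-j}y^j \mid 0\le j\le k\ \text{ and }\ j\ge N(k-r)\,\}\,.
\]
This set contains every monomial of degree at most $r$.
In degree $r+e$, it omits $Ne$ of the $r+e+1$ monomials when $1\le e\le a$, and it omits all of them when $e>a$.
Therefore $|B|=\binom{r+a+2}{2}-N(1+\dotsb+a)=\mu$.

\begin{lemma}\label{L:upper}
For $d\gg0$, the set $B$ spans $R_{\le d}/V$.
\end{lemma}

\begin{proof}
As $\upsilon$ is the only zero of $J$, the Nullstellensatz gives an integer $D$ with $\langle x,y\rangle^D\subset J$.
Take $d\ge D+(r{+}1)\max_i n_i$.
Then $V$ contains $R_D,\dotsc,R_d$, as well as $hg_i^{r+1}$ whenever $\deg h\le D$.

If $B$ does not span, then some nonzero linear functional $\lambda$ on $R_{\le d}$ vanishes on both $V$ and $B$.
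Let $k$ be the largest degree for which $\lambda(R_k)\neq0$, so that $r<k<D$.
For $h\in R_{k-r-1}$, the element $hg_i^{r+1}$ of $V$ equals $hL_i^{r+1}$ plus terms of degree above $k$.
By the choice of $k$,
\begin{equation}\label{Eq:kill}
  \lambda(hL_i^{r+1})\ =\ \lambda(hg_i^{r+1})\ =\ 0\,.
\end{equation}
Consider the polynomial in one variable $c$,
\[
  p(c)\ :=\ \lambda\bigl((x+cy)^k\bigr)\ =\ \sum_{j=0}^k\binom{k}{j}\,\lambda(x^{k-j}y^j)\,c^j\,.
\]
It is nonzero because $\lambda(R_k)\ne0$, and its degree is less than $N(k-r)$ because $\lambda$ vanishes on $B$.
On the other hand, if $0\le j<k-r$, then $L_i^{r+1}$ divides $y^jL_i^{k-j}$, and~\eqref{Eq:kill} gives
\[
  p^{(j)}(c_i)\ =\ \frac{k!}{(k-j)!}\,\lambda\bigl(y^jL_i^{k-j}\bigr)\ =\ 0\,.
\]
So each of $c_1,\dotsc,c_N$ is a root of $p$ of multiplicity at least $k-r$.
This is more roots than the degree of $p$ allows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
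By Lemmas~\ref{L:lower} and~\ref{L:upper}, $\mu\le\dim(S/J)_d\le|B|=\mu$ for $d\gg0$.
The forms $L_1,\dotsc,L_N$ also satisfy the hypotheses of the theorem, so the same holds for $S/I$.
\end{proof}

The proof shows more: in the chosen coordinates, the monomials of $B$, homogenized to degree $d\gg0$, are a basis of both $(S/J)_d$ and $(S/I)_d$.

\begin{remark}[Mixed smoothness]\label{R:mixed}
The same argument handles $J=\langle G_1^{r_1+1},\dotsc,G_N^{r_N+1}\rangle$, an extension suggested in~\cite[Rem.~4.11]{DSS}.
Put $w(k):=\sum_i\max\{0,k-r_i\}$, and let $B$ consist of the $x^{k-j}y^j$ with $w(k)\le j\le k$.
The function $w(k)-k$ is convex, vanishes at $0$, and tends to infinity with $k$.
So the degrees occurring in $B$ form an interval $0,\dotsc,b$.
In Lemma~\ref{L:lower}, truncate above degree $b$.
Then $\dim\pi(V)\le w(0)+\dotsb+w(b)$, and the lower bound becomes $|B|$.
In Lemma~\ref{L:upper}, the nonzero polynomial $p$ has degree less than $w(k)$ and vanishes at $c_i$ to order at least $\max\{0,k-r_i\}$, which is again impossible.
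Thus the Hilbert polynomial of $S/J$ is $\sum_{k\ge0}\max\{0,k+1-w(k)\}$.
\end{remark}

\begin{remark}[Several common zeros]\label{R:several}
Suppose that the curves have exactly $\nu$ common zeros in $\P^2(\C)$, and that they are smooth with distinct tangents at each.
Then $S/J$ has Hilbert polynomial $\nu\mu$, as anticipated in~\cite[Rem.~6.3]{DSS}.
Indeed, this Hilbert polynomial is the sum of the local multiplicities.
Work over $\C$ and move one of the zeros to $[0:0:1]$.
Its multiplicity is the Hilbert polynomial of $S/(J+\langle x,y\rangle^D)$ for large $D$, and we may take $D>r+a$.
Passing to this ideal adds $R_D,\dotsc,R_d$ to $V$ and leaves $\pi(V)$ unchanged.
The proofs of both lemmas therefore apply, and the multiplicity is $\mu$.
\end{remark}

\section{Curves in a pencil}\label{S:pencil}

The second case in~\cite{DSS} reduces to straight lines by a flat change of rings.
We use the same reduction, with the basis $B$ in place of the resolution from~\cite{ShSt}.
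Suppose that the edge forms of $\Delta$ lie in the span of two coprime forms $P,Q$ of degree $n$, and that they define $s\ge2$ distinct curves.
In this section, define $a$ and $m$ by $r+1=(s-1)a+m$ with $0\le m<s-1$.
As usual, $S(-b)$ denotes the free module of rank one generated in degree $b$.

\begin{proposition}[{\cite[Cor.~3.6]{DSS}}]\label{P:pencil}
The spline module $C^r(\Delta)$ is isomorphic to
\[
  S\ \oplus\ S(-(r{+}1)n)^{N-s}\ \oplus\ S(-(r{+}1{+}a)n)^{s-1-m}\ \oplus\ S(-(r{+}2{+}a)n)^{m}\,.
\]
\end{proposition}

\begin{proof}
Write $G_i=\ell_i(P,Q)$ with $\ell_i\in R_1$.
Let $K\subset R$ be the ideal generated by the $\ell_i^{r+1}$, and let $M\subset R(-r{-}1)^N$ be the module of syzygies on these powers.
Apply Section~\ref{S:tangents} to $s$ pairwise nonproportional forms among the $\ell_i$.
In suitable coordinates, $B$ (with $s$ in place of $N$) is then a basis of $R/K$, so $\dim K_{r+e}=\min\{se,\,r+e+1\}$ for $e\ge0$.
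Writing $u_+:=\max\{0,u\}$, we get
\[
  \dim M_{r+e}\ =\ Ne-\dim K_{r+e}\ =\ (N{-}s)e+(s{-}1{-}m)(e{-}a)_++m(e{-}a{-}1)_+\,.
\]
By Hilbert's syzygy theorem $M$ is free, and a graded free module is determined by its Hilbert function.
Hence
\[
  M\ \simeq\ R(-r{-}1)^{N-s}\oplus R(-r{-}1{-}a)^{s-1-m}\oplus R(-r{-}2{-}a)^m\,.
\]

Make $S$ an $R$-module by $x\mapsto P$ and $y\mapsto Q$, which multiplies degrees by $n$.
This module is free.
To see this, let $W\subset S$ be a graded vector space complement to $\langle P,Q\rangle$.
The multiplication map $R\otimes_\R W\to S$ is onto, by induction on the degree.
As $P$ and $Q$ are coprime, $W$ has Hilbert series $(1-q^n)^2/(1-q)^3$.
So the source and target have the same Hilbert series, and the map is bijective.
It follows that $M\otimes_RS$ is the module of syzygies on the $G_i^{r+1}$, and Proposition~\ref{P:reduction} finishes the proof.
\end{proof}

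Here too~\cite{DSS} uses $\min\{s,r+2\}$ in place of $s$.
For $s>r+2$, both versions give $S\oplus S(-(r{+}1)n)^{N-r-2}\oplus S(-(r{+}2)n)^{r+1}$.

\section{Examples}\label{S:examples}

We compare the two counts with computations reported in~\cite{DSS}.
In each example $N=3$, so $B$ consists of the monomials $x^iy^j$ with $3i+2j\le3r$.
For $r=0,\dotsc,4$, this gives $\mu=1,3,7,12,19$.

\begin{example}
The line $x=0$ and the circles $x^2+y^2-2yz=0$ and $x^2+y^2-2xz+2yz=0$ have distinct tangents at $\upsilon$ and no other common zero.
By Corollary~\ref{C:main}, the spline module has Hilbert polynomial $\binom{d-r+1}{2}+2\binom{d-2r}{2}+\mu$.
For $r=2$ and $r=3$ this is
\[
  \tfrac32d^2-\tfrac{21}{2}d+28
  \qquad\text{and}\qquad
  \tfrac32d^2-\tfrac{31}{2}d+57\,,
\]
in agreement with~\cite[Table~1]{DSS}.
\end{example}

\begin{example}
Two of the curves $yz-x^2$, $xz+y^2$, and $yz^2-x^3$ share a tangent at $\upsilon$.
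For $r=0,\dotsc,4$, the multiplicities of $S/J$ are $1,4,8,14,22$, by~\cite[Ex.~6.1]{DSS}.
These are at least $\mu$, as Lemma~\ref{L:lower} requires.
The argument of Lemma~\ref{L:upper} fails because two of the roots $c_i$ coincide.
So does the conclusion of Theorem~\ref{T:main}: for $r=2$, the ideal $I=\langle x^3,y^3\rangle$ has multiplicity $9$.
\end{example}

\begin{example}
For three conics with distinct tangents at each of three common points, Remark~\ref{R:several} gives the multiplicities $3,9,21,36,57$ for $r=0,\dotsc,4$.
With two common points it gives $2,6,14,24$ for $r=0,\dotsc,3$.
These match the values in~\cite[Ex.~6.2]{DSS}.
\end{example}

\end{document}
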